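\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\mv}[1]{\overset{D_{#1}}{\longleftrightarrow}}

\title{A direct proof that type $A$ molecules are Kazhdan-Lusztig}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Molecules are the pieces into which an admissible $W$-graph falls when its vertices are grouped by simple (two-way) edges. Chmutov proved that the simple edges of any molecule of type $A$ form the graph of dual Knuth moves on the standard tableaux of one shape, as they do in a Kazhdan-Lusztig cell. His proof rests on Assaf's structure theory of dual equivalence graphs and on the classification of $A_4$-molecules. We give a short proof that needs neither. It attaches a tableau to each vertex, one cell at a time, using only the molecule axioms and the fact that the removable and addable cells of a Young diagram alternate.
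\end{abstract}
\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL} introduced $W$-graphs to describe representations of Iwahori-Hecke algebras. Stembridge \cite{St1} singled out the class of admissible $W$-graphs, which contains the Kazhdan-Lusztig cells, and characterized it by combinatorial rules. Local versions of these rules govern the \emph{molecules} of such a graph, that is, the subgraphs held together by edges that run in both directions \cite{St2}. Chmutov \cite{Ch} showed that in type $A$ these edges always form the graph of dual Knuth moves on the standard tableaux of some shape. Building on this theorem, Nguyen \cite{Ng} proved Stembridge's conjecture that every admissible cell of type $A$ is a Kazhdan-Lusztig cell.

We know of two earlier proofs of Chmutov's theorem. The proof in \cite{Ch} verifies Assaf's six axioms for a dual equivalence graph \cite{As}. The fourth axiom comes from the classification of $A_3$- and $A_4$-molecules. The sixth comes from three arc transport rules together with Assaf's covering theorem \cite[Theorem 3.14]{As}, which supplies a map from the molecule to tableaux. Assaf's classification of dual equivalence graphs then finishes the argument. The second proof, indicated in \cite[Remark 4.4]{Ch}, replaces the sixth axiom by the local one of Roberts \cite{Ro} and checks the $A_5$-molecules by computer. Both proofs leave the construction of the map to tableaux to the theory of dual equivalence graphs.

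That theory sees only the simple edges. A molecule also has one-way edges, and with their help the map can be constructed directly. We argue by induction on the rank $n$, in three steps.
\begin{enumerate}
\item By induction each vertex carries a tableau with $n$ cells. The compatibility rule determines a cell for the letter $n+1$.
\item The enlarged tableaux respect the last dual Knuth move. This follows by transporting edges along the earlier moves.
\item Distinct vertices of a molecule carry distinct tableaux. This takes one further use of each local polygon rule.
\end{enumerate}
The proof quotes no result about molecules or dual equivalence graphs, classifies nothing in low rank, and needs no computer.

Several ingredients come from earlier work. Step (1) is Assaf's argument for extending a morphism to augmented tableaux \cite{As}. Our transport rule and the ``cabling'' it yields are versions of \cite[Proposition 2.7 and Lemma 4.1]{Ch}, and step (3) uses the configuration of tableaux from \cite[Lemma 4.2]{Ch}. Detecting a difference between two tableaux by a descent, after suitable dual Knuth moves, is the idea behind Vogan's generalized $\tau$-invariant \cite{Vo}. The new part is step (2). In \cite{Ch} the cabling is deduced from the covering theorem. We obtain the cabling first, and it then replaces the covering theorem, the dual equivalence axioms and the low rank classification.

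Section \ref{sec:mols} recalls the molecule axioms and proves the transport rule. Section \ref{sec:degs} fixes notation for tableaux. Section \ref{sec:thm} carries out the three steps.

\section{Molecules and arc transport}
\label{sec:mols}

We follow \cite{St1,St2,Ch}, specialized to type $A_n$. Thus $S=\{1,\dots,n\}$, and $i,j\in S$ are bonded when $|i-j|=1$.

\subsection{Definitions and axioms}

Let $V$ be a set of vertices, with a weight function $m:V\times V\to\mathbb Z^{\geqslant0}$ and a function $\tau:V\to 2^S$. We write $u\to v$, and speak of an \emph{edge}, whenever $m(u,v)\neq0$. The edge is \emph{simple} if also $v\to u$, and is an \emph{arc} otherwise. It \emph{loses} the elements of $\tau(u)\setminus\tau(v)$ and \emph{gains} those of $\tau(v)\setminus\tau(u)$. The triple $(V,m,\tau)$ is \emph{admissible} if the graph is bipartite, every edge loses something, and $m(u,v)=m(v,u)$ whenever $\tau(u)$ and $\tau(v)$ are incomparable. In that case an edge is simple exactly when it gains something.

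A path of length $2$ or $3$ is \emph{alternating of type $(i,j)$} if the sets $\tau(\cdot)\cap\{i,j\}$ along it are
\[
\{i,j\},\ \{i\},\ \varnothing\qquad\text{or}\qquad \{i,j\},\ \{i\},\ \{j\},\ \varnothing .
\]
The weight of a path is the product of the weights of its edges. Let $N^r_{ij}(u,v)$ be the total weight of the alternating paths of type $(i,j)$ and length $r$ from $u$ to $v$.

\begin{defn}
An admissible triple is a \emph{molecular graph} if it obeys the following simplicity, compatibility, bonding and local polygon rules.
\begin{enumerate}
\item[(SR)] Simple edges have weight $1$.
\item[(CR)] If an edge loses $i$ and gains $j$, then $|i-j|=1$.
\item[(BR)] If $|i-j|=1$, $i\in\tau(u)$ and $j\notin\tau(u)$, then exactly one edge out of $u$ loses $i$ and gains $j$.
\item[(LPR2)] $N^2_{ij}(u,v)=N^2_{ji}(u,v)$ whenever $\tau(v)\not\subseteq\tau(u)$.
\item[(LPR3)] $N^3_{i,i+1}(u,v)=N^3_{i+1,i}(u,v)$ whenever $i-1,i+2\in\tau(v)\setminus\tau(u)$.
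\end{enumerate}
It is a \emph{molecule} if it is connected by simple edges. Its \emph{simple part} consists of $V$, $\tau$ and the simple edges.
\end{defn}

We will only ask whether a weight is zero. Since weights are nonnegative, the axioms imply the following three rules.
\begin{enumerate}
\item[(R1)] For $1\leqslant i<n$ there is an involution $D_i$ on the set of vertices $v$ such that $\tau(v)$ contains exactly one of $i,i+1$. We have $v\to D_iv$, and this edge loses one of $i,i+1$ and gains the other.
\item[(R2)] If $u\to v$ loses $i$ and gains $j$, then $|i-j|=1$ and $v=D_{\min(i,j)}u$.
\item[(R3)] In the situation of (LPR2) or (LPR3), if there is an alternating path of the given length from $u$ to $v$ of one of the two types, then there is one of the other type.
\end{enumerate}
The simple edges of a molecular graph are exactly the pairs $\{v,D_iv\}$. By (R2), applying $D_i$ can change $\tau$ only at $i-1,i,i+1,i+2$.

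\subsection{Restriction}

Call any set $V$ with a relation $\to$ and a function $\tau:V\to2^S$ satisfying (R1)--(R3) an \emph{unweighted molecular graph of rank $n$}. Its \emph{restriction} is obtained by deleting $n$ from every $\tau(v)$ and forgetting $D_{n-1}$, while keeping all edges. The three rules persist, so the restriction is an unweighted molecular graph of rank $n-1$.

The \emph{$k$-class} of a vertex is the set of vertices that can be reached from it using $D_1,\dots,D_{k-2}$. A molecule is a single $(n+1)$-class. We call the $n$-classes \emph{blocks}.

\subsection{Arc transport}

\begin{prop}
\label{prop:transport}
In an unweighted molecular graph, let $x\to y$ be an edge that loses $k$, and let $h\leqslant k-3$. Suppose that $\tau(x)$ and $\tau(y)$ meet $\{h,h+1\}$ in the same single element. Then $D_hx\to D_hy$, and this edge also loses $k$.
\end{prop}

\begin{proof}
Write $\{h,h+1\}=\{i,j\}$, where $i\in\tau(x)\cap\tau(y)$. The map $D_h$ does not change $\tau$ at $k$. So the path $D_hx\to x\to y$ is alternating of type $(k,j)$, and $i\in\tau(y)\setminus\tau(D_hx)$. By (R3) there is a path $D_hx\to w\to y$ with $j\in\tau(w)$ and $k\notin\tau(w)$. Its first edge loses $k$, so by (R2) it does not gain $i$. Hence its second edge gains $i$ and loses $j$, and (R2) gives $w=D_hy$.
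\end{proof}

\section{Dual equivalence graphs}
\label{sec:degs}

\subsection{Tableaux}

We draw diagrams in the English convention and compare cells by their content (column index minus row index). The notation $p<q$ and the words \emph{higher}, \emph{lower} and \emph{between} always refer to strict inequalities of contents. A \emph{corner} is a removable cell. Following the boundary of a diagram shows:
\begin{enumerate}
\item[(I)] In order of content, the addable cells and the corners of a diagram alternate, beginning and ending with an addable cell. In particular, there is a corner between any two addable cells.
\end{enumerate}

The descent set $\tau(U)$ of a standard tableau $U$ consists of the letters $i$ such that $i+1$ is lower than $i$. If some letter lies between $i$ and $i+1$, then the cells of $i$ and $i+1$ are not adjacent. Both are then addable to the shape formed by $1,\dots,i-1$, and exchanging $i$ and $i+1$ gives a standard tableau.

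The letters $i,i+1,i+2$ have distinct contents. Exactly one of $i,i+1$ is a descent if and only if the middle one of these three letters is $i$ or $i+2$. In that case the \emph{dual Knuth move} $D_i$ exchanges the two outer letters, and so trades one of the descents $i,i+1$ for the other. The \emph{standard dual equivalence graph} $G_\lambda$ has as vertices the set $\SYT(\lambda)$ of standard tableaux of shape $\lambda$, labeled by $\tau$, and as edges the pairs $\{U,D_iU\}$.

It is classical that $G_\lambda$ is connected \cite{Ha}, and (I) gives a quick proof. By induction, the tableaux with the largest letter in a given corner are connected to one another. Given two corners, put the two largest letters in them and, by (I), the third largest between them. A dual Knuth move then takes the largest letter from one corner to the other.

The graph $G_\lambda$ is the simple part of a Kazhdan-Lusztig left cell \cite{KL}, which explains the following term from \cite{Ch}.

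\begin{defn}
An $A_n$-molecule is \emph{Kazhdan-Lusztig} if its simple part is isomorphic to $G_\lambda$, for some partition $\lambda$ of $n+1$, by a map preserving $\tau$.
\end{defn}

\subsection{Molecules and tableaux}

\begin{defn}
A \emph{labeling} of an unweighted molecular graph of rank $n$ assigns to each vertex $v$ a standard tableau $T(v)$ with $n+1$ cells, in such a way that
\begin{enumerate}
\item[(L1)] $\tau(T(v))=\tau(v)$,
\item[(L2)] $T(D_iv)=D_iT(v)$ whenever $D_iv$ is defined,
\item[(L3)] $T$ is injective on each $(n+1)$-class.
\end{enumerate}
\end{defn}

Let $k\leqslant n+1$. Since standard dual equivalence graphs are connected, a labeling maps the $k$-class of $v$ bijectively onto the set of standard tableaux obtained from $T(v)$ by permuting $1,\dots,k$. We may therefore \emph{rearrange} the letters $1,\dots,k$ of a vertex: each such tableau belongs to a unique vertex of its $k$-class.

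\section{Main theorem}
\label{sec:thm}

We construct labelings by induction on the rank. Until Theorem \ref{thm:main}, fix an unweighted molecular graph of rank $n\geqslant1$ and a labeling $P$ of its restriction. The first lemma places the letter $n+1$.

\begin{lemma}
\label{lem:extend}
One can add a cell containing $n+1$ to each $P(v)$, using the same cell throughout each block, so that the resulting tableaux $T(v)$ satisfy \textup{(L1)}.
\end{lemma}

\begin{proof}
Take a block, and let $\mu$ be the shape of its tableaux. Its vertices with $n$ in a given corner $p$ of $\mu$ form an $(n-1)$-class. The maps $D_1,\dots,D_{n-3}$ do not change $\tau$ at $n$, so either all or none of these vertices have $n\in\tau$. Call $p$ \emph{marked} if all do.

Let $p<q$ be corners with $p$ marked. By (I), some vertex $v$ of the block has $n$ at $p$, $n-1$ at $q$, and $n-2$ between them. The edge $v\to D_{n-2}v$ gains $n-2$, so by (R2) it does not lose $n$. As $P(D_{n-2}v)$ has $n$ at $q$, the corner $q$ is marked too. Hence, by (I), the marked corners are exactly those higher than some addable cell. Put $n+1$ in that cell.
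\end{proof}

The map $T$ satisfies (L2) for $i\leqslant n-2$ and is injective on each block, and we can rearrange $1,\dots,k$ for any $k\leqslant n$. Say that two vertices \emph{agree up to $l$} if their tableaux have each of $1,\dots,l$ in the same cell. Arc transport turns one edge between such vertices into a cable of parallel edges.

\begin{lemma}
\label{lem:cable}
Suppose that $x\to y$ loses $k$, and that $x$ and $y$ agree up to $l$, where $l<k$. If $x'$ and $y'$ are obtained from $x$ and $y$ by the same rearrangement of $1,\dots,l$, then $x'\to y'$.
\end{lemma}

\begin{proof}
The rearrangement is achieved in both vertices by the same sequence of moves $D_h$ with $h\leqslant l-2\leqslant k-3$. Proposition \ref{prop:transport} applies at each move.
\end{proof}

In the next three lemmas $n\geqslant 2$ and $D=D_{n-1}$. If $Dx$ is defined, then the middle one of $n-1,n,n+1$ in $T(x)$ is $n-1$ or $n+1$. Call $x$ an \emph{exit} if it is $n-1$, that is, if $D$ acts on $T(x)$ by exchanging $n$ and $n+1$. We first prove (L2) for the vertices that are not exits.

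\begin{lemma}
\label{lem:inner}
Let $y=Dx$. If $x$ is not an exit, then $y$ lies in the block of $x$ and $T(y)=DT(x)$. If $x$ is an exit, then so is $y$, and they agree up to $n-1$.
\end{lemma}

\begin{proof}
Let $l\leqslant n-1$ be maximal such that $x$ and $y$ agree up to $l$. Suppose that $x',y'$ are obtained from $x,y$ by the same rearrangement of $1,\dots,\min(l,n-2)$. This does not affect the descents $n-1$ and $n$. One of the edges $x\to y$, $y\to x$ loses $n$, so Lemma \ref{lem:cable} and (R2) give $y'=Dx'$.

Suppose that $l\leqslant n-2$. By (I), we can choose the rearrangement so that $l$ lies between the cell of $l+1$ in $T(x)$ and its cell in $T(y)$. Then one of the edges $x'\to y'$, $y'\to x'$ loses $l$. It also gains $n-1$ or $n$, so (R2) forces $l=n-2$ and $y'=D_{n-2}x'$. Thus $x$ and $y$ lie in one block, and $T(y')=D_{n-2}T(x')$. This move leaves $n-2$ in place, so it exchanges $n-1$ and $n$. Hence $T(y)$ is $T(x)$ with $n-1$ and $n$ exchanged. The exchange alters the descent $n$, so $n+1$ lies between these two letters. Therefore $x$ is not an exit and $T(y)=DT(x)$.

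Suppose that $l=n-1$. If $x$ is not an exit, then $n+1$ lies between $n-1$ and $n$ in $T(x)$, and by (I) we can choose the rearrangement so that $n-2$ lies between them too. Then $D_{n-2}$ and $D$ both act on $T(x')$ by exchanging $n-1$ and $n$. So the edge $x'\to D_{n-2}x'$ loses one of $n-1,n$ and gains the other, and (R2) gives $D_{n-2}x'=Dx'=y'$. This is impossible, because $x'$ and $y'$ have $n-1$ in the same cell. Hence $x$ is an exit, and by symmetry so is $y$.
\end{proof}

A second use of the cable deals with the exits.

\begin{lemma}
\label{lem:exit}
The map $D$ sends all the exits of an $(n-1)$-class into a single $(n-1)$-class. Moreover, $T(Dx)=DT(x)$ for every exit $x$.
\end{lemma}

\begin{proof}
Let $x,x'$ be exits in one $(n-1)$-class, named so that the content of $n-1$ is at least as close to that of $n$ in $T(x')$ as in $T(x)$. Put $y=Dx$. By Lemma \ref{lem:inner}, $x$ and $y$ agree up to $n-1$. Let $y'$ be obtained from $y$ by the rearrangement of $1,\dots,n-1$ that takes $x$ to $x'$. The letter $n$ lies on opposite sides of $n-1$ in $T(x)$ and $T(y)$. So the rearrangement, which moves $n-1$ weakly towards $n$ in $T(x)$ without passing it, moves $n-1$ weakly away from $n$ in $T(y)$. The descents $n-1$ and $n$ are therefore unchanged in both tableaux. Lemma \ref{lem:cable} and (R2) give $Dx'=y'$, which proves the first claim.

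By the first claim and Lemma \ref{lem:inner}, $D$ is a bijection between the exits in the $(n-1)$-class of $x$ and those in the $(n-1)$-class of $y$, and it preserves the cell of $n-1$. Let $\nu$ be the shape formed by $1,\dots,n-1$. The cells that $n-1$ occupies in the exits of either class are exactly the corners of $\nu$ between $n$ and $n+1$. So the same corners of $\nu$ lie between $n$ and $n+1$ in $T(x)$ as in $T(y)$. By (I), this nonempty set of corners determines the two addable cells that enclose it. Thus $n$ and $n+1$ occupy the same pair of cells in $T(x)$ and $T(y)$. They do so in opposite orders, since $n$ is a descent of exactly one of these tableaux. Hence $T(y)=DT(x)$.
\end{proof}

We now have (L2) in full, so the tableaux of an $(n+1)$-class share a shape $\lambda$. It remains to prove (L3). The \emph{corner of a block} is the corner of $\lambda$ that holds $n+1$. Two distinct blocks are \emph{adjacent} if $D$ takes a vertex of one into the other. By Lemma \ref{lem:inner} that vertex is an exit, so adjacent blocks have different corners.

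Let $A$ be a block, and let $b$ be a corner of $\lambda$ other than that of $A$. The vertices of $A$ with $n$ at $b$ form one $(n-1)$-class, which contains an exit by (I). So Lemma \ref{lem:exit} shows:
\begin{equation}
\label{eq:nbr}
\text{each block is adjacent to exactly one block with each of the other corners.}
\end{equation}

\begin{lemma}
\label{lem:triangle}
Let $A,B,C$ be blocks with corners $a>b>c$. If $A$ is adjacent to $B$ and to $C$, then $B$ and $C$ are adjacent.
\end{lemma}

\begin{proof}
By (I), the diagram $\lambda\setminus\{a,b,c\}$ has corners $p,q$ with $c<q<b<p<a$. Fix a standard filling of $\lambda\setminus\{c,q,b,p,a\}$ by $1,\dots,n-4$. For the rest of the proof, subtract $n-4$ from all letters, descents and subscripts of moves. The five largest letters are then $1,\dots,5$, and $D=D_3$. Record a tableau extending the fixed filling by the word read in the cells $c,q,b,p,a$. For $1\leqslant i\leqslant4$, the letter $i$ is a descent when $i+1$ precedes $i$ in this word.

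Let $x_1$ and $y_1$ be the vertices of $A$ with words $32415$ and $31425$, and follow the two paths below. Under each word we list its descents among $1,\dots,4$, and its block, which is known from \eqref{eq:nbr}.
\[
\begin{array}{ccccccccc}
x_1&&x_2&&x_3&&x_4&&x_5\\
32415&\mv2&42315&\mv1&41325&\mv3&51324&\mv2&51423\\
\{1,2\}&&\{1,3\}&&\{2,3\}&&\{2,4\}&&\{3,4\}\\
A&&A&&A&&C&&C\\[2ex]
y_1&&y_2&&y_3&&y_4&&y_5\\
31425&\mv2&21435&\mv3&21534&\mv1&31524&\mv2&41523\\
\{2\}&&\{1,3\}&&\{1,4\}&&\{2,4\}&&\{3\}\\
A&&A&&B&&B&&B
\end{array}
\]
We find three edges from the first path to the second.

\emph{The edge $x_3\to y_1$.} The edge $x_2\to x_1$ loses $3$, and its ends agree up to $2$. Exchanging $1$ and $2$ turns them into $x_3$ and $y_1$, so Lemma \ref{lem:cable} applies.

\emph{The edge $x_3\to y_5$.} The path $x_3\to y_1\to y_2\to y_3$ is alternating of type $(2,3)$. By (R3) there is an alternating path $x_3\to u\to v\to y_3$ of type $(3,2)$, and $v=D_2u$ by (R2). If $1\in\tau(u)$, then $u=D_1x_3=x_2$ and $v=x_1$; but an edge $x_1\to y_3$ would lose $2$ and gain $4$. So $1\notin\tau(u)$. The edge $u\to v$ loses $3$, so it does not gain $1$. Hence $v\to y_3$ gains $1$ and loses $2$, which gives $v=D_1y_3=y_4$ and $u=y_5$.

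\emph{The edge $x_5\to y_5$.} The path $x_4\to x_3\to y_5$ is alternating of type $(2,4)$, and $3\in\tau(y_5)\setminus\tau(x_4)$. By (R3) there is a path $x_4\to w\to y_5$ with $4\in\tau(w)$ and $2\notin\tau(w)$. If $3\notin\tau(w)$, then $w=D_3y_5=y_4$, although $2\in\tau(y_4)$. So $3\in\tau(w)$ and $w=D_2x_4=x_5$.

The last edge loses $4$, and its ends agree up to $3$. By (I), we can rearrange the letters up to $3$ in both ends so that $3$ lies between $c$ and $b$. Lemma \ref{lem:cable} then gives an edge from $C$ to $B$ that loses $4$ and gains $3$. By (R2), the two blocks are adjacent.
\end{proof}

The three steps combine to give the theorem.

\begin{thm}
\label{thm:main}
Every unweighted molecular graph has a labeling. In particular, every $A_n$-molecule is Kazhdan-Lusztig.
\end{thm}

\begin{proof}
In rank $0$, give every vertex the tableau with one cell. In rank $n\geqslant1$, the restriction has a labeling by induction, and Lemma \ref{lem:extend} extends it to a map $T$ satisfying (L1). For $n=1$ there is nothing more to prove. For $n\geqslant2$, Lemmas \ref{lem:inner} and \ref{lem:exit} give (L2).

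Consider an $(n+1)$-class, with shape $\lambda$. By \eqref{eq:nbr}, it contains a block $A$ whose corner is the highest corner of $\lambda$. The family consisting of $A$ and the blocks adjacent to it has exactly one member for each corner. By Lemma \ref{lem:triangle}, any two members are adjacent. So, by \eqref{eq:nbr} again, no member is adjacent to a block outside the family, and the family exhausts the class. Since $T$ is injective on each block, and different blocks of the class have $n+1$ in different cells, (L3) holds.

Finally, an $A_n$-molecule is a single $(n+1)$-class. A labeling is therefore a bijection from its vertices to some $\SYT(\lambda)$. It preserves $\tau$ and commutes with every $D_i$, so it is an isomorphism from the simple part to $G_\lambda$.
\end{proof}

\begin{rmk}
Only (R1)--(R3) were used. The conclusion thus holds without bipartiteness, for arbitrary nonnegative real weights, and with each local polygon rule weakened to say that its two sides vanish together.
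\end{rmk}

\begin{thebibliography}{St2}

\bibitem[As]{As}
S.~Assaf, \emph{Dual equivalence graphs and a combinatorial proof of LLT and Macdonald positivity}, arXiv:1005.3759 (numbering as cited in \cite{Ch}). See also \emph{Dual equivalence graphs I: A new paradigm for Schur positivity}, Forum Math. Sigma \textbf{3} (2015), e12.

\bibitem[Ch]{Ch}
M.~Chmutov, \emph{Type $A$ molecules are Kazhdan-Lusztig}, J. Algebraic Combin. \textbf{42} (2015), 1059--1076. Numbering follows arXiv:1307.8354.

\bibitem[Ha]{Ha}
M.~Haiman, \emph{Dual equivalence with applications, including a conjecture of Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem[KL]{KL}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[Ng]{Ng}
V.~M.~Nguyen, \emph{Type $A$ admissible cells are Kazhdan--Lusztig}, Algebr. Comb. \textbf{3} (2020), 55--105.

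\bibitem[Ro]{Ro}
A.~Roberts, \emph{Dual equivalence graphs revisited and the explicit Schur expansion of a family of LLT polynomials}, J. Algebraic Combin. \textbf{39} (2014), 389--428.

\bibitem[St1]{St1}
J.~R.~Stembridge, \emph{Admissible $W$-graphs}, Represent. Theory \textbf{12} (2008), 346--368.

\bibitem[St2]{St2}
J.~R.~Stembridge, \emph{More $W$-graphs and cells: molecular components and cell synthesis}, notes for the Atlas of Lie Groups project, 2008.

\bibitem[Vo]{Vo}
D.~A.~Vogan, Jr., \emph{A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra}, Math. Ann. \textbf{242} (1979), 209--224.

\end{thebibliography}
\end{document}
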